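\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\dot H^s}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}{\operatorname{span}}

\title{Uniqueness and nondegeneracy for critical Choquard equations with Hardy potential and arbitrary Riesz order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
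-\Delta u-\mu|x|^{-2}u=\bigl(|\cdot|^{\alpha-N}*|u|^p\bigr)|u|^{p-2}u
\qquad\text{in }\R^N,
\]
with $p=\frac{N+\alpha}{N-2}$ and $0<\mu<\frac{(N-2)^2}{4}$. For all $N\ge3$ and all $0<\alpha<N$, we show that it has exactly one positive finite energy solution up to dilation, and that this solution is nondegenerate. Gu and Yang recently proved this for $\alpha=2$. Our theorem also holds with $(-\Delta)^s$, $0<s<1$, in place of the Laplacian, and with Stein--Weiss weights in the interaction. The proof is a sliding argument for the logarithmic derivative of the solution. It relies on two averaging operators that preserve monotonicity even when their kernels are not totally positive. We also obtain strict log-concavity of the solution as a function of $\log|x|$, and a global quadratic stability estimate for the associated sharp inequality.
\end{abstract}

\section{Introduction and main results}

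This paper concerns the critical Choquard equation
\begin{equation}\label{eq:main}
(-\Delta)^su-\mu\frac{u}{|x|^{2s}}
=\frac1{|x|^\beta}\left(\int_{\R^N}\frac{|u(y)|^p}{|x-y|^{N-\alpha}|y|^\beta}\,dy\right)|u|^{p-2}u
\quad\text{in }\R^N.
\end{equation}
Throughout, we assume
\begin{equation}\label{eq:range}
\begin{gathered}
0<s\le1,\qquad N>2s,\qquad 0<\alpha<N,\qquad p=\frac{N+\alpha-2\beta}{N-2s},\\
0\le\mu<\mu_H,\qquad 0\le\beta<\min\Bigl\{2s,\,s+\frac\alpha2\Bigr\},\qquad \mu+\beta>0,
\end{gathered}
\end{equation}
where $\mu_H$ is the sharp Hardy constant for $(-\Delta)^s$. The exponent $p>1$ makes the equation dilation invariant, and the last condition removes translation invariance. The model case is $s=1$, $\beta=0$. In that case Gu and Yang \cite{GY} proved uniqueness and nondegeneracy of positive solutions for the Newton kernel, $\alpha=2$. We prove both properties in the whole range \eqref{eq:range}. Since no reduction to a system of ordinary differential equations is available, we work with an integral equation on the line and order its solutions by their logarithmic derivatives.

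Let $\Hs$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|u\|=\|(-\Delta)^{s/2}u\|_2$, so that $\dot H^1=D^{1,2}(\R^N)$. Solutions are always real weak solutions in $\Hs$. Put
\[
a=\frac{N-2s}2,\qquad b=\frac{N-\alpha}2,\qquad c=\frac{N+2s}2,\qquad 2^*=\frac{2N}{N-2s}.
\]
With $K(x)=|x|^{\alpha-N}$ and $\omega(x)=|x|^{-\beta}$, define
\[
\begin{gathered}
Q(u)=\|u\|^2-\mu\int_{\R^N}|x|^{-2s}u^2,\\
\cD(F_1,F_2)=\int_{\R^N}\omega F_1\,\bigl(K*(\omega F_2)\bigr),\qquad D(u)=\cD(|u|^p,|u|^p).
\end{gathered}
\]
The norm $Q^{1/2}$ is equivalent to $\|\cdot\|$, and we denote its inner product by $\langle\cdot,\cdot\rangle_\mu$. Up to normalization, \eqref{eq:main} is the Euler--Lagrange equation of
\begin{equation}\label{eq:S}
S=\inf_{u\in\Hs\setminus\{0\}}\frac{Q(u)}{D(u)^{1/p}}.
\end{equation}
We shall also need the function
\begin{equation}\label{eq:Theta}
\Theta(\xi)=4^s\,
\frac{\Gamma\bigl(\frac{c+i\xi}2\bigr)\Gamma\bigl(\frac{c-i\xi}2\bigr)}
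{\Gamma\bigl(\frac{a+i\xi}2\bigr)\Gamma\bigl(\frac{a-i\xi}2\bigr)} .
\end{equation}
One has $\mu_H=\Theta(0)$ \cite{Herbst,Yafaev}. Let $\nu$ be the unique number in $(0,a]$ with $\Theta(i\nu)=\mu$; see Lemma~\ref{lem:G}. Then $\nu<a$ exactly when $\mu>0$. For $s=1$ we have $\Theta(\xi)=a^2+\xi^2$ and $\nu=\sqrt{a^2-\mu}$.

For the subcritical equation $-\Delta u+u=(K*u^p)u^{p-1}$, the classical uniqueness and nondegeneracy theorems \cite{Lieb,MaZhao,Lenzmann} deal with $N=3$ and $\alpha=p=2$. Two recent papers go much further. Fan, Li, and Zhang \cite{FLZ} treat every $\alpha$ when $p\ge2$. Xia, Zhang, and Zhang \cite{XZZ} treat $\alpha=2$ for all admissible $p$, and $\alpha>2$ for $p\ge2$. Both papers first prove nondegeneracy, and deduce uniqueness by continuation or by a minimax argument. Their uniqueness theorems do not cover $p<2$ with $\alpha\ne2$, and they do not concern \eqref{eq:main}.

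For $s=1$ and $\mu=\beta=0$, the critical equation has explicit solutions; see \cite{DuYang,LLTX} for their classification and nondegeneracy. The solutions are also explicit for the local equation $-\Delta u-\mu|x|^{-2}u=u^{2^*-1}$ \cite{Terracini,DGG}. For its fractional and weighted versions, symmetry and asymptotics were studied in \cite{DMPS}, uniqueness of minimizers in \cite{ADG}, and nondegeneracy in \cite{ADG,DGK}.

We now turn to \eqref{eq:main} with $s=1$ and $\mu+\beta>0$. Guo and Tang \cite{GuoTang} obtained existence, symmetry, and two-sided bounds for $\beta=0$ and $\alpha>(N-4)_+$. Du, Gao, and Yang \cite{DGY} obtained existence and symmetry results for $\mu=0$. To our knowledge, the only uniqueness and nondegeneracy theorem is \cite[Theorem 1.1]{GY}, in which $(s,\alpha,\beta)=(1,2,0)$. Its proof uses the second-order equation satisfied by the Newton potential and the Hamiltonian of the resulting system. As its authors point out, that argument does not apply directly to other Riesz orders.

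For a positive solution $U$, let $\Lambda U=aU+x\cdot\nabla U$. The linearization of \eqref{eq:main} at $U$ is given by the quadratic form
\begin{equation}\label{eq:q}
\begin{gathered}
\mathfrak q[\phi]=Q(\phi)-M[\phi],\\
M[\phi]=(p-1)\,\cD(U^p,U^{p-2}\phi^2)+p\,\cD(U^{p-1}\phi,U^{p-1}\phi).
\end{gathered}
\end{equation}
We show in Section~4 that it is bounded on $\Hs$. Its kernel is the space of weak solutions of the linearized equation.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then \eqref{eq:main} has a positive solution $U$, and its positive solutions in $\Hs$ are exactly the functions
\[
\lambda^aU(\lambda x),\qquad\lambda>0 .
\]
The extremals of \eqref{eq:S} are the nonzero multiples of these functions. The form $\mathfrak q$ has Morse index one, and
\[
\ker_{\Hs}\mathfrak q=\spn\{\Lambda U\}.
\]
\end{theorem}

The proof also describes the shape of the solution.

\begin{theorem}\label{thm:shape}
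After a dilation, $U(x)=|x|^{-a}v(\log|x|)$, where $v\in C^1(\R)$ is even and strictly log-concave. The function $-v'/v$ increases from $-\nu$ to $\nu$, and $e^{\nu|t|}v(t)$ has a finite positive limit as $|t|\to\infty$.
\end{theorem}

Let $d(u)$ be the distance, in the norm $Q^{1/2}$, from $u$ to the set of all real multiples of dilations of $U$. The following estimate of Bianchi--Egnell type \cite{BE} extends the lower bound in \cite[Corollary 1.3]{GY}.

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:range}. There is $\epsilon_0>0$, depending on the parameters, such that $\mathfrak q[\phi]\ge\epsilon_0Q(\phi)$ whenever $\langle\phi,U\rangle_\mu=\langle\phi,\Lambda U\rangle_\mu=0$, and
\[
Q(u)-S\,D(u)^{1/p}\ge\epsilon_0\,d(u)^2\qquad\text{for all }u\in\Hs .
\]
\end{theorem}

Here is the idea of the proof. Positive solutions are radial, and the substitution $U=|x|^{-a}v(\log|x|)$ leads to
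\[
v=G*g,\qquad g=Wv^{p-1},\qquad W=k*v^p\qquad\text{on }\R,
\]
with positive even kernels $G$ and $k$. Each solution defines two averaging operators,
\begin{equation}\label{eq:P}
P_Gf=\frac{G*(gf)}{v},\qquad P_kf=\frac{k*(v^pf)}{W}.
\end{equation}
If $hv$ is a second solution, then $h=P_G\bigl(h^{p-1}P_k(h^p)\bigr)$.

The main point is that $P_G$ and $P_k$ map nondecreasing functions to nondecreasing functions; that is, they are stochastically monotone \cite{Daley}. For a log-concave kernel this is a classical consequence of total positivity \cite{Karlin}. However, $k$ is not log-concave when $\alpha<2$, and $G$ is not log-concave when $s<1$. In these cases we compare exponential rates. The kernels $k$ and $G$ decrease \emph{at least} at the rates $b$ and $\nu$. On the other hand, both $U$ and its Kelvin transform are radially decreasing, and we deduce that $W$ and $v$ vary \emph{at most} at these rates:
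\[
|W'|\le bW,\qquad |v'|\le\nu v .
\]
This is enough for monotonicity, for every $p>1$. We then translate one solution until its quotient by the other is monotone, and slide it back in the manner of Berestycki and Nirenberg \cite{BN}. At the last admissible position the quotient must equal one. This proves uniqueness without using nondegeneracy. The linearized operator $P_G(p-1+pP_k)$ preserves monotonicity as well, which determines the radial kernel.

Several ingredients have earlier sources. The logarithmic derivative, the three decay regimes of $W$, and the use of $\partial_1U$ as a strict supersolution appear in \cite{GY} for the Newton kernel. Our treatment of $p<2$ in the moving plane argument is that of \cite{FLZ}. Total positivity of the radial Riesz kernel for $\alpha\ge2$ is used in \cite{Lu,XZZ}. In \cite{XZZ} it is combined with Markov operators acting on monotone functions, and \cite{FLZ} contains a related reduction of the spectral problem to monotone quotients. The contributions of the present paper are the comparison of rates and the nonlinear sliding argument.

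The condition $\beta<2s$ makes $Wv^{p-2}$ decay at infinity. We do not treat $2s\le\beta<s+\frac\alpha2$, nor $\mu<0$.

Section~2 contains symmetry, the properties of $k$ and $G$, and existence. Uniqueness and Theorem~\ref{thm:shape} are proved in Section~3. In Section~4 we study the linearization and prove Theorems~\ref{thm:main} and~\ref{thm:stab}.

\section{Symmetry, kernels, and existence}

We write $t_\pm=\max\{\pm t,0\}$, and $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. The definition of $p$ gives
\begin{equation}\label{eq:exp}
b+pa=N-\beta,\qquad b+(p-1)a=c-\beta,\qquad b+(p-2)a=2s-\beta>0 .
\end{equation}

Let $q=\min\{2,2^*/p\}$ and $d\varsigma=|x|^{-N}dx$. Then $\frac{2N}{N+\alpha}\le q\le2$ and $2<pq\le2^*$. Interpolation between the Hardy and Sobolev inequalities gives
\[
\|u\|_*:=\bigl\||x|^au\bigr\|_{L^{pq}(d\varsigma)}\le C\|u\|.
\]
The Stein--Weiss inequality \cite{SW}, with both weight exponents equal to $N/q'-b\in[0,N/q')$, reads
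\begin{equation}\label{eq:SW}
\bigl\||x|^b\,K*(\omega F)\bigr\|_{L^{q'}(d\varsigma)}\le C\bigl\||x|^{ap}F\bigr\|_{L^q(d\varsigma)} .
\end{equation}
Thus $\cD$ is a bounded bilinear form for the norm on the right of \eqref{eq:SW}. In particular $D\in C^1(\Hs)$ and $S>0$.

Let $I$ be the fundamental solution of $(-\Delta)^s$, a positive multiple of $|x|^{2s-N}$. We use the standard fact that, if $|F|$ defines a bounded functional on $\Hs$, then $I*F$ is the solution in $\Hs$ of $(-\Delta)^su=F$. Consequently
\begin{equation}\label{eq:dual}
\Bigl(\int F\phi\Bigr)^2\le\|\phi\|^2\int F\,(I*F)\qquad(\phi\in\Hs).
\end{equation}
We also use Schur's inequality. For a symmetric kernel $J\ge0$ and a function $h>0$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:Schur}
\iint J(x,y)|F(x)F(y)|\,dx\,dy\le\int\frac{F(x)^2}{h(x)}\int J(x,y)h(y)\,dy\,dx .
\end{equation}

For a nonnegative solution $U$, put
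\[
V=K*(\omega U^p),\qquad \Phi=\mu|x|^{-2s}U+\omega VU^{p-1}.
\]

\begin{lemma}\label{lem:Picone}
If $U\ne0$ is a nonnegative solution, then $U=I*\Phi>0$ and
\[
\int\frac\Phi U\,\phi^2\le\|\phi\|^2\qquad(\phi\in\Hs).
\]
\end{lemma}

\begin{proof}
The function $\Phi\ge0$ is nonzero and defines a bounded functional, which gives the first assertion. Let $F=\phi\min\{\Phi/U,n\}\one_{\{|x|<n\}}$. By \eqref{eq:Schur} with $h=\Phi$,
\[
\int F\,(I*F)\le\int F^2\,\frac U\Phi\le\int F\phi<\infty .
\]
Hence \eqref{eq:dual} yields $\int F\phi\le\|\phi\|^2$. Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:sym}
If $U$ is a positive solution, then $U$ and $V$ are radial and nonincreasing in $|x|$.
\end{proposition}

\begin{proof}
For $\lambda\le0$ let $\Sigma_\lambda=\{x_1<\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and write $f_\lambda(x)=f(x^\lambda)$. Set
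\[
w=U-U_\lambda,\qquad \psi=w_+\one_{\Sigma_\lambda},\qquad E_\lambda=\{\psi>0\}.
\]
If $J$ is a radial, strictly decreasing kernel, then for $x\in\Sigma_\lambda$
\begin{equation}\label{eq:refl}
(J*F)(x)-(J*F)(x^\lambda)=\int_{\Sigma_\lambda}\bigl[J(x-y)-J(x-y^\lambda)\bigr](F-F_\lambda)(y)\,dy,
\end{equation}
and the bracket is positive.

We first recall, as in \cite{JW}, that $\psi\in\Hs$ and
\begin{equation}\label{eq:test}
\|\psi\|^2\le\langle w,\psi\rangle_{\Hs}=\int(\Phi-\Phi_\lambda)\psi .
\end{equation}
For $s=1$ this holds with equality. For $s<1$, if $x\in\Sigma_\lambda$ and $y\notin\Sigma_\lambda$, then $2\psi(x)\le|w(x)-w(y)|+|w(x)-w(y^\lambda)|$ and $|x-y^\lambda|\le|x-y|$. Hence the Gagliardo seminorm of $\psi$ is finite. With $J=|x|^{-N-2s}$, the number $\langle w-\psi,\psi\rangle_{\Hs}$ is a positive multiple of
\[
\iint_{\Sigma_\lambda\times\Sigma_\lambda}\psi(x)\Bigl(w_-(y)\bigl[J(x-y)-J(x-y^\lambda)\bigr]+\psi(y)J(x-y^\lambda)\Bigr)\,dx\,dy\ge0 .
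\]

On $\Sigma_\lambda$ we have $|x^\lambda|\le|x|$. By \eqref{eq:refl}, $V-V_\lambda\le\zeta:=pK*(\omega U^{p-1}\psi)$ there. The mean value theorem then gives, on $E_\lambda$,
\[
VU^{p-1}-V_\lambda U_\lambda^{p-1}\le\zeta U^{p-1}+(p-1)Z\psi,\qquad
Z=\begin{cases}VU^{p-2},&p\ge2,\\ V_\lambda U_\lambda^{p-2},&p<2.\end{cases}
\]
Using $|x^\lambda|\le|x|$ again, we obtain from \eqref{eq:test}
\begin{equation}\label{eq:mp}
Q(\psi)\le p\,\cD(U^{p-1}\psi,U^{p-1}\psi)+(p-1)\int\omega Z\psi^2 .
\end{equation}
The first term on the right is at most $C\|U\one_{E_\lambda}\|_*^{2p-2}Q(\psi)$. If $p\ge2$, H\"older's inequality bounds the second by
\[
C\bigl\||x|^bV\one_{E_\lambda}\bigr\|_{L^{q'}(d\varsigma)}\|U\|_*^{p-2}\,Q(\psi).
\]
If $p<2$, observe that $\Phi_\lambda/U_\lambda\ge\mu|x|^{-2s}+\omega Z$ on $\Sigma_\lambda$. Lemma~\ref{lem:Picone}, applied to $\psi_\lambda$, bounds the second term by $(p-1)Q(\psi)$, and $p-1<1$. In both cases there is $\delta>0$, independent of $\lambda$, such that
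\begin{equation}\label{eq:small}
\int_{E_\lambda}\Xi\,dx<\delta\ \Longrightarrow\ \psi=0,\qquad\text{where }\ 
\Xi=\frac{(|x|^aU)^{pq}+(|x|^bV)^{q'}}{|x|^N}\in L^1(\R^N).
\end{equation}

In particular $\psi=0$ for all sufficiently negative $\lambda$. Let $\lambda_0\le0$ be maximal such that $\psi=0$ for all $\lambda<\lambda_0$. Since $\lambda\mapsto U_\lambda$ is continuous in $L^{2^*}$, we have $U\le U_{\lambda_0}$ on $\Sigma_{\lambda_0}$, and so $V\le V_{\lambda_0}$ there. Suppose $\lambda_0<0$. As $\mu+\beta>0$, we get $\Phi<\Phi_{\lambda_0}$, and then $U<U_{\lambda_0}$ almost everywhere in $\Sigma_{\lambda_0}$ by \eqref{eq:refl}. Every sequence $\lambda_n\downarrow\lambda_0$ has a subsequence along which $U_{\lambda_n}\to U_{\lambda_0}$ almost everywhere, and hence $\one_{E_{\lambda_n}}\to0$ almost everywhere. By dominated convergence, $\int_{E_\lambda}\Xi\to0$ as $\lambda\downarrow\lambda_0$. Now \eqref{eq:small} contradicts the maximality of $\lambda_0$.

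Thus $\lambda_0=0$, for every choice of the first coordinate direction. The potentials $U=I*\Phi$ and $V$ then satisfy the reflection inequalities at every point. If $x\ne y$ and $|y|\le|x|$, reflection in the hyperplane bisecting $x$ and $y$ gives $U(x)\le U(y)$ and $V(x)\le V(y)$.
\end{proof}

For radial functions write $u(x)=|x|^{-a}v(\log|x|)$. The Mellin transform diagonalizes the energy \cite{Herbst,Yafaev}: with the unitary Fourier transform,
\begin{equation}\label{eq:Mellin}
Q(u)=|\SN|\,\|v\|_{\cH}^2,\qquad \|v\|_{\cH}^2:=\int_\R(\Theta(\xi)-\mu)|\hat v(\xi)|^2\,d\xi .
\end{equation}
Since $\Theta-\mu\asymp(1+\xi^2)^s$, this identifies the radial subspace of $\Hs$ with $\cH=H^s(\R)$. Put
\[
k(t)=\int_{\SN}(2\cosh t-2\eta_1)^{-b}\,d\eta .
\]
Polar coordinates and \eqref{eq:exp} give
\begin{equation}\label{eq:cyl}
K*(\omega|u|^p)=|x|^{-b}\,(k*|v|^p)(\log|x|),\qquad
D(u)=|\SN|\int_\R(k*|v|^p)|v|^p .
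\end{equation}

\begin{lemma}\label{lem:k}
The kernel $k$ is positive, even, and integrable, and $e^{b|t|}k(t)\to|\SN|$ as $|t|\to\infty$. If $\alpha\le2$, then $e^{bt}k(t)$ is nonincreasing on $(0,\infty)$. If $\alpha>2$, then $k$ is log-concave on $\R$.
\end{lemma}

\begin{proof}
The singularity at $(t,\eta)=(0,e_1)$ is integrable because $2b<N$. For $t>0$,
\[
e^{bt}k(t)=\int_{\SN}K(e_1-e^{-t}\eta)\,d\eta ,
\]
which gives the limit. If $\alpha\le2$, then $K$ is subharmonic away from the origin, so this spherical integral is nondecreasing in the radius $e^{-t}$.

Let $\delta=\alpha-2>0$. Then $k$ is continuous at zero. Put $x=\cosh t$, $y=\eta_1$, and $E=(x-y)^{-b}$. For $t>0$, using $N-2-b=b+\delta$, we compute
\[
\begin{split}
E_{tt}-\delta\coth t\,E_t+\Delta_\eta E
&=(x^2-1)E_{xx}+(1-\delta)xE_x+(1-y^2)E_{yy}-(N-1)yE_y\\
&=b(b+\delta)E .
\end{split}
\]
Integration over the sphere gives $k''-\delta\coth t\,k'=b(b+\delta)k$. Hence the positive function $z=-k'/k$ satisfies
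\[
z'=z^2+\delta z\coth t-b(b+\delta),\qquad
z''=(2z+\delta\coth t)z'-\frac{\delta z}{\sinh^2t}.
\]
If $z'(t_0)<0$, the second equation gives $z'\le z'(t_0)$ on $[t_0,\infty)$, which is incompatible with $z>0$. So $\log k$ is concave and decreasing on $[0,\infty)$. Being even, it is concave on $\R$.
\end{proof}

Let $G$ be the convolution kernel with Fourier multiplier $(\Theta-\mu)^{-1}$. Expansions of $G$ in exponentials go back to \cite{ACDFGW}. We need the signs of the coefficients, and a factorization of $G'+\nu G$.

\begin{lemma}\label{lem:G}
The kernel $G$ is even, and $e^{\nu t}G(t)$ is nonincreasing on $(0,\infty)$. Moreover $G=C_0e^{-\nu|t|}+G_1$, with $C_0>0$, $G_1\ge0$, and $e^{\nu|t|}G_1\in L^1(\R)$. There is a kernel $H\ge0$, positive on $(-\infty,0)$, such that $e^{\gamma t_+}H\in L^1(\R)$ for every $\gamma<c$ and
\begin{equation}\label{eq:factor}
(G*f)'+\nu\,G*f=H*(f'+cf)\qquad(f\in H^1(\R)).
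\end{equation}
\end{lemma}

\begin{proof}
The product formula for the Gamma function gives $\Theta(\xi)=\theta(\xi^2)$, where
\[
\theta(z)=\mu_H\prod_{j\ge0}\frac{1+z/(a+2j)^2}{1+z/(c+2j)^2}.
\]
We claim that
\begin{equation}\label{eq:Stieltjes}
\Psi(z):=\frac1{\theta(z)-\mu}=\sum_{j}\frac{\kappa_j}{z+\sigma_j^2},\qquad \Psi(-c^2)\le0,
\end{equation}
where $\kappa_j>0$, $\sigma_0=\nu$, $c<\sigma_1<\sigma_2<\cdots$, and $\sum\kappa_j\sigma_j^{-2}<\infty$. For $s=1$ this holds with one term, because $\Psi(z)=(z+\nu^2)^{-1}$.

Let $s<1$. The intervals $[-(c+2j)^2,-(a+2j)^2]$ are disjoint. For $\operatorname{Im}z>0$, the argument of $\theta(z)$ is the total angle they subtend at $z$, which lies in $(0,\pi)$. Thus $\theta$ preserves the upper half-plane. In particular it is strictly increasing on $(-c^2,\infty)$. Since $\theta(-a^2)=0$ and $\theta(0)=\mu_H$, it takes the value $\mu$ exactly once on this interval, at a point $-\nu^2\in[-a^2,0)$. Also $\Psi(-c^2)=0$, because $\theta$ has a pole there.

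A function that is holomorphic off $(-\infty,0]$, is positive on $(0,\infty)$, vanishes at $+\infty$, and maps the upper half-plane into the lower one has the form $\int_{[0,\infty)}(z+r)^{-1}d\kappa(r)$ with a measure $\kappa\ge0$ \cite[Corollary 7.4]{SSV}. This applies to $\Psi$. As $\Psi$ is meromorphic and real on the real axis, Stieltjes inversion shows that $\kappa$ is carried by the points $r$ for which $-r$ is a pole. Since $\Psi(0)<\infty$, the claim follows.

By \eqref{eq:Stieltjes}, $G(t)=\sum_j\frac{\kappa_j}{2\sigma_j}e^{-\sigma_j|t|}$, which proves the assertions about $G$. Let $H$ have multiplier $\frac{\nu+\zeta}{c+\zeta}\Psi(-\zeta^2)$, where $\zeta=i\xi$. Then \eqref{eq:factor} holds. We have
\[
\frac{\nu+\zeta}{(c+\zeta)(\sigma^2-\zeta^2)}
=\frac{\sigma+\nu}{2\sigma(\sigma+c)}\frac1{\sigma-\zeta}
+\frac{\sigma-\nu}{2\sigma(\sigma-c)}\frac1{\sigma+\zeta}
-\frac{c-\nu}{\sigma^2-c^2}\frac1{c+\zeta},
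\]
and the middle term vanishes for $\sigma=\sigma_0$. Summing over $j$, we find
\[
H(t)=\begin{cases}
\displaystyle\sum_{j\ge0}\frac{\kappa_j(\sigma_j+\nu)}{2\sigma_j(\sigma_j+c)}e^{\sigma_jt},&t<0,\\[3ex]
\displaystyle\sum_{j\ge1}\frac{\kappa_j(\sigma_j-\nu)}{2\sigma_j(\sigma_j-c)}e^{-\sigma_jt}-(c-\nu)\Psi(-c^2)e^{-ct},&t>0 .
\end{cases}
\]
The sign and integrability of $H$ now follow from \eqref{eq:Stieltjes}.
\end{proof}

\begin{proposition}\label{prop:exist}
Suppose $D(u_n)=1$ and $Q(u_n)\to S$. After dilations, a subsequence converges strongly in $\Hs$. In particular, $S$ is attained.
\end{proposition}

\begin{proof}
Let $u_n^*$ be the symmetric decreasing rearrangement of $|u_n|$. Rearrangement does not increase $\|\cdot\|$ \cite{AL}. It does not decrease the integrals
\begin{equation}\label{eq:rearr}
\int f_1u^2,\qquad \iint f_1(x)|u(x)|^pf_2(x-y)f_3(y)|u(y)|^p\,dx\,dy
\end{equation}
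when the $f_i\ge0$ are radial and nonincreasing \cite{BLL}. Therefore
\[
S\le S\,D(u_n^*)^{1/p}\le Q(u_n^*)\le Q(u_n)-\mu\int|x|^{-2s}\bigl((u_n^*)^2-u_n^2\bigr),
\]
and so
\begin{equation}\label{eq:gaps}
D(u_n^*)-D(u_n)\to0,\qquad \mu\int|x|^{-2s}\bigl((u_n^*)^2-u_n^2\bigr)\to0 .
\end{equation}
Write $u_n^*=|x|^{-a}v_n(\log|x|)$. By \eqref{eq:cyl}, $1\le C\|v_n\|_\infty^{2p-2}\|v_n\|_2^2$, and $\|v_n\|_2$ is bounded. After a dilation we may thus assume $u_n^*\ge\epsilon>0$ on the unit ball $B_1$.

If $f$ is a negative power of $|x|$, put $f^0=\min\{(f-1)_+,1\}$. Both $f^0$ and $f-f^0$ are radial and nonincreasing, and $f^0$ is positive exactly on $B_1$. If $\mu>0$, split $f=|x|^{-2s}$ in this way. Each part of the Hardy integral can only increase under rearrangement, so \eqref{eq:gaps} gives $\int f^0u_n^2\ge\int f^0(u_n^*)^2-o(1)$. Hence $\liminf\int_{B_1}u_n^2>0$. If $\beta>0$, split $K$ and both factors $\omega$ in $D$. The same reasoning, applied to the term with $(f_1,f_2,f_3)=(\omega^0,K^0,\omega^0)$ in \eqref{eq:rearr}, gives $\liminf\int_{B_1}|u_n|^p>0$.

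Since $2$ and $p$ are less than $2^*$, Rellich's theorem gives a subsequence converging weakly and almost everywhere to some $u\ne0$. By the Brezis--Lieb lemma in the form \cite[Lemma 2.5]{MVS}, $|u_n|^p-|u_n-u|^p\to|u|^p$ in the norm on the right of \eqref{eq:SW}. Also $|u_n-u|^p$ tends weakly to zero in that space. Consequently $D(u_n-u)\to1-D(u)$, and
\[
S=Q(u)+\lim Q(u_n-u)\ge S\,D(u)^{1/p}+S\,(1-D(u))^{1/p}.
\]
As $p>1$ and $D(u)>0$, this forces $D(u)=1$. Then $Q(u)\ge S$ and $Q(u_n-u)\to0$.
\end{proof}

\section{Uniqueness of the profile}

Call $v$ a \emph{profile} if $|x|^{-a}v(\log|x|)$ is a positive solution of \eqref{eq:main}. For a profile, put
\[
W=k*v^p,\qquad g=Wv^{p-1},\qquad R=Wv^{p-2}.
\]
A radial function is a solution as soon as the weak equation holds for radial test functions, as one sees by averaging over $O(N)$. Hence the profiles are the positive $v\in\cH$ such that
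\begin{equation}\label{eq:line}
\langle v,\phi\rangle_{\cH}=\int_\R g\phi\qquad(\phi\in\cH).
\end{equation}
In particular, translates and reflections of profiles are profiles. Define
\[
\chi(t)=(1+|t|)^\iota e^{-m|t|},\qquad m=\min\{b,p\nu\}+(p-2)\nu,
\]
where $\iota=1$ if $p\nu=b$ and $\iota=0$ otherwise. By \eqref{eq:exp} and $\nu\le a$, we have $(2-p)\nu<b$. Together with $p>1$, this gives $m>0$.

\begin{lemma}\label{lem:profile}
For every profile, $v$, $W$, and $g$ are bounded $C^1$ functions in $H^1(\R)$, and
\begin{equation}\label{eq:rates}
v=G*g,\qquad |W'|\le bW,\qquad |v'|<\nu v,\qquad v\asymp e^{-\nu|t|},\qquad R\asymp\chi .
\end{equation}
The function $X=-v'/v$ satisfies
\begin{equation}\label{eq:X}
\nu-X(t)\asymp\chi(t_+),\qquad \nu+X(t)\asymp\chi(t_-),
\end{equation}
so that $\nu-|X|\asymp\chi$. Moreover,
\begin{equation}\label{eq:Xcont}
\lim_{\delta\to0}\ \sup_{t\in\R}\frac{|X(t+\delta)-X(t)|}{\chi(t)}=0 .
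\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: logarithmic derivatives.} By Proposition~\ref{prop:sym} and \eqref{eq:cyl}, $e^{-at}v$ and $e^{-bt}W$ are nonincreasing. The same statement for the reflected profile shows that $e^{at}v$ and $e^{bt}W$ are nondecreasing. Thus $v$ and $W$ are locally Lipschitz, with $|v'|\le av$ and $|W'|\le bW$. It follows that $v$, $W$, and $g$ belong to $H^1\cap W^{1,\infty}$ and vanish at infinity, and \eqref{eq:exp} gives $|g'|\le cg$. By \eqref{eq:line}, $v=G*g$. The convolution of an integrable function with a bounded function is continuous, so $v$, $W$, and $g$ are $C^1$.

By \eqref{eq:factor},
\begin{equation}\label{eq:y}
y:=v'+\nu v=H*(g'+cg)\ge0 .
\end{equation}
Applying this also to the reflected profile, we get $|v'|\le\nu v$. The bound for $g$ therefore improves to
\begin{equation}\label{eq:gamma}
|g'|\le\gamma g,\qquad \gamma=b+(p-1)\nu<c,
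\end{equation}
where the strict inequality uses $\mu+\beta>0$. Now $g'+cg\asymp g$, so $y>0$. By reflection, $|v'|<\nu v$.

\emph{Step 2: decay.} We claim that $R$ vanishes at infinity. This is clear if $p\ge2$. If $p<2$, the bound $v(r)\le e^{\nu|t-r|}v(t)$ gives
\[
R(t)\le\int_\R k(t-r)e^{(2-p)\nu|t-r|}\,v(r)^{2p-2}\,dr .
\]
The kernel is integrable because $(2-p)\nu<b$, and the claim follows.

Let $0<\sigma<\nu$ and $w_L(t)=e^{\sigma\min\{|t|,L\}}$. Since $v=G*(Rv)$ and $R$ is small outside a compact set,
\[
\|w_Lv\|_\infty\le\|e^{\sigma|\cdot|}G\|_1\,\|Rw_Lv\|_\infty\le\tfrac12\|w_Lv\|_\infty+C_\sigma,
\]
with $C_\sigma$ independent of $L$. Thus $v=O(e^{-\sigma|t|})$ for every $\sigma<\nu$. By Lemma~\ref{lem:k}, $W$ decays at every rate less than $\min\{b,p\nu\}$, so $g$ decays at every rate less than $\nu+m$. In particular $e^{\nu|t|}g\in L^1\cap L^\infty$. The decomposition of $G$ in Lemma~\ref{lem:G} now gives $v\le Ce^{-\nu|t|}$. The opposite bound follows from $|v'|\le\nu v$. Hence
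\[
W\asymp e^{-b|\cdot|}*e^{-p\nu|\cdot|}\asymp(1+|t|)^\iota e^{-\min\{b,p\nu\}|t|},
\]
which gives $R\asymp\chi$ and $g\asymp\chi e^{-\nu|t|}$.

\emph{Step 3: the estimates for $X$.} For $t\ge0$ and $r\in\R$ we have $g(t-r)\le Ce^{\gamma r_+}g(t)$. This follows from \eqref{eq:gamma} if $r\ge0$, and from Step~2 if $r<0$. Also $g(t-r)\ge e^{-\gamma}g(t)$ for $-1\le r\le0$. Thus \eqref{eq:y} yields $y(t)\asymp g(t)$ for $t\ge0$, together with
\[
|y(t+\delta)-y(t)|\le Cg(t)\int_\R|H(r+\delta)-H(r)|e^{\gamma r_+}\,dr\qquad(t\ge0).
\]
The last integral tends to zero with $\delta$, by continuity of translations in $L^1(e^{\gamma r_+}dr)$. We have $\nu-X=y/v$, $g/v\asymp\chi$, and $|\log v(t+\delta)-\log v(t)|\le\nu|\delta|$. So $\nu-X\asymp\chi$ on $[0,\infty)$, and \eqref{eq:Xcont} holds on this half-line. Reflection gives the corresponding statements for $\nu+X$ on $(-\infty,0]$. In particular $X(t)\to\pm\nu$ as $t\to\pm\infty$. As $X$ is continuous and $|X|<\nu$, the remaining cases of \eqref{eq:X} follow.
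\end{proof}

Let $\cC$ be the cone of bounded continuous nondecreasing functions on $\R$. For $f$ of bounded variation, $df$ denotes its Stieltjes measure. The operators \eqref{eq:P} fix the constants and map bounded functions to bounded continuous functions.

\begin{lemma}\label{lem:mono}
For every profile, $P_k\cC\subset\cC$ and $P_G\cC\subset\cC$. If $f\in\cC$ is not constant, there is $\epsilon>0$ such that
\begin{equation}\label{eq:strict}
d(P_Gf)\ge\epsilon\chi\,dt\qquad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
First consider $P_k$ when $\alpha>2$. We have $P_kf(t)=\int f\,d\pi_t$, where $\pi_t$ is the probability measure $W(t)^{-1}k(t-r)v(r)^p\,dr$. For $t_1<t_2$, log-concavity of $k$ makes $d\pi_{t_2}/d\pi_{t_1}$ a nondecreasing function of $r$. Chebyshev's integral inequality gives $P_kf(t_2)\ge P_kf(t_1)$.

In the remaining cases the operator has the form $Pf=J*(\rho f)/w$ with $w=J*\rho$, where
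\[
(J,\rho,w,\lambda)=(k,v^p,W,b)\ \text{ with }\alpha\le2,\qquad\text{or}\qquad (J,\rho,w,\lambda)=(G,g,v,\nu).
\]
By Lemmas~\ref{lem:k}, \ref{lem:G}, and~\ref{lem:profile}, $e^{\lambda t}J(t)$ is nonincreasing on $(0,\infty)$ and $|w'|\le\lambda w$. Fix $x\in\R$ and consider the continuous function $F_x=P\one_{(x,\infty)}$. Then
\[
\begin{aligned}
1-F_x(t)&=\frac{1}{e^{\lambda t}w(t)}\int_{-\infty}^xe^{\lambda t}J(t-r)\rho(r)\,dr&&(t>x),\\
F_x(t)&=\frac{1}{e^{-\lambda t}w(t)}\int_x^\infty e^{-\lambda t}J(r-t)\rho(r)\,dr&&(t<x).
\end{aligned}
\]
The first integral is nonincreasing in $t$, and the second is nondecreasing. Differentiating the prefactors, we obtain
\begin{equation}\label{eq:dF}
\begin{aligned}
dF_x&\ge(1-F_x)\Bigl(\lambda+\frac{w'}w\Bigr)dt&&\text{on }(x,\infty),\\
dF_x&\ge F_x\Bigl(\lambda-\frac{w'}w\Bigr)dt&&\text{on }(-\infty,x).
\end{aligned}
\end{equation}
So $F_x$ is nondecreasing. For $f\in\cC$ we have $Pf=f(-\infty)+\int F_x\,df(x)$, and hence $Pf\in\cC$.

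Now let $P=P_G$. Since $G(t-r)\ge C_0e^{-\nu|t|}e^{-\nu|r|}$ and $v\le Ce^{-\nu|t|}$, both $F_x$ and $1-F_x$ are bounded below on $\R$ by
\[
\epsilon(x)=\frac{C_0}{C}\min\left\{\int_{-\infty}^xe^{-\nu|r|}g(r)\,dr,\ \int_x^\infty e^{-\nu|r|}g(r)\,dr\right\}>0 .
\]
Thus \eqref{eq:dF} gives $dF_x\ge\epsilon(x)(\nu-|X|)\,dt$. Integrating against $df(x)$ and using $\nu-|X|\asymp\chi$, we obtain \eqref{eq:strict}.
\end{proof}

\begin{proposition}\label{prop:unique}
Any two profiles are translates of each other. Every profile is symmetric about a point, and its function $X$ is nondecreasing.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be profiles, put $X_i=-v_i'/v_i$, and consider the closed set
\[
\mathcal A=\{\tau\in\R:\ X_2(t-\tau)\le X_1(t)\text{ for all }t\in\R\}.
\]
We first show that $\mathcal A$ contains all large $\tau$. For $t,r\ge0$ we have $\chi(t+r)\le(1+r)e^{-mr}\chi(t)$. If $t\ge\tau/2>0$, then $t_+-(t-\tau)_+\ge\tau/2$, so \eqref{eq:X} gives
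\[
\frac{\nu-X_1(t)}{\nu-X_2(t-\tau)}\le C\sup_{r\ge\tau/2}(1+r)e^{-mr}.
\]
If $t\le\tau/2$, then $(t-\tau)_--t_-\ge\tau/2$, and the same bound holds for $\frac{\nu+X_2(t-\tau)}{\nu+X_1(t)}$. For large $\tau$ the bound is less than one, and so $\tau\in\mathcal A$.

The set $\mathcal A$ is bounded below, since $X_2(-\tau)\to\nu>X_1(0)$ as $\tau\to-\infty$. Let $\tau_0$ be the least number such that $[\tau_0,\infty)\subset\mathcal A$, and put
\[
h=\frac{v_2(\cdot-\tau_0)}{v_1}.
\]
Then $h\asymp1$ by \eqref{eq:rates}, and $h'/h=X_1-X_2(\cdot-\tau_0)\ge0$. Let $P_G$ and $P_k$ be the operators of $v_1$. The integral equation for the profile $hv_1$ reads
\begin{equation}\label{eq:h}
h=P_Gf,\qquad f=h^{p-1}P_k(h^p).
\end{equation}
Since $p>1$, Lemma~\ref{lem:mono} shows that $f$ is a product of two positive elements of $\cC$. Hence $f\in\cC$.

Suppose $h$ is not constant. Then $f$ is not constant, and \eqref{eq:strict} gives
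\[
X_1-X_2(\cdot-\tau_0)\ge\epsilon\chi\qquad\text{on }\R
\]
for some $\epsilon>0$. By \eqref{eq:Xcont} and $\chi(\cdot-\tau_0)\asymp\chi$, the set $\mathcal A$ contains a neighborhood of $\tau_0$. This contradicts the choice of $\tau_0$. So $h$ is constant, and \eqref{eq:h} becomes $h=h^{2p-1}$. Thus $h=1$ and $v_1=v_2(\cdot-\tau_0)$.

Taking $v_2(t)=v_1(-t)$, we get $v_1(t)=v_1(\tau_0-t)$. Taking $v_2=v_1$, we get $\tau_0=0$, because $v_1$ is not periodic. In that case $[0,\infty)\subset\mathcal A$, which says that $X_1$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Proposition~\ref{prop:exist} there is an extremal $u$. Then $|u|$ is also an extremal, and a multiple of it solves \eqref{eq:main}. This solution is positive and radial by Lemma~\ref{lem:Picone} and Proposition~\ref{prop:sym}. By Proposition~\ref{prop:unique}, its profile $v$ is even after a translation, and $X\in\cC$. Differentiating $W=k*v^p$ and $v=G*g$, we obtain
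\begin{equation}\label{eq:Y}
Y:=-\frac{g'}g=(p-1)X+pP_kX,\qquad X=P_GY .
\end{equation}
By Lemma~\ref{lem:mono}, $Y$ is a nonconstant element of $\cC$, and therefore
\begin{equation}\label{eq:dX}
dX\ge\epsilon\chi\,dt .
\end{equation}
Hence $X$ and $Y$ are strictly increasing. The limits of $X$ are given by \eqref{eq:X}. Finally, $e^{\nu t}v(t)$ is increasing and bounded by \eqref{eq:rates}, so it has a finite positive limit as $t\to\infty$.
\end{proof}

\section{Nondegeneracy and stability}

From now on $v$ is the even profile and $U$ is the corresponding solution. By \eqref{eq:exp} and \eqref{eq:cyl}, $\omega VU^{p-2}=|x|^{-2s}R(\log|x|)$. Since $K$ is positive definite, \eqref{eq:Schur} with $h=\omega U^p$ gives
\begin{equation}\label{eq:M}
0\le M[\phi]\le(2p-1)\int R(\log|x|)\,|x|^{-2s}\phi^2 .
\end{equation}
The function $R$ is bounded and vanishes at infinity. By Hardy's inequality and Rellich's theorem, $M$ is bounded on $\Hs$, and $M[\phi_n]\to0$ whenever $\phi_n\rightharpoonup0$. Hence $\mathfrak q[\phi]=\langle\cL\phi,\phi\rangle_\mu$, where $\cL$ is self-adjoint and $1-\cL$ is compact. The operator $\cL$ commutes with $O(N)$.

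Under the identification \eqref{eq:Mellin}, the restriction of $\cL$ to radial functions is $1-\cT$, where
\[
\cT\phi=G*(B\phi),\qquad B\phi=(p-1)R\phi+pv^{p-1}\,k*(v^{p-1}\phi).
\]
The operator $B$ is bounded and symmetric on $L^2(\R)$. The operator $\cT$ is self-adjoint and nonnegative on $\cH$, and bounded from $L^2(\R)$ to $\cH$. Since $Bv=(2p-1)g$, $Bv'=g'$, and $v'=G*g'\in\cH$,
\[
\cT v=(2p-1)v,\qquad \cT v'=v'.
\]
For bounded $f$ we have $\cT(vf)=v\,Tf$, where
\[
Tf=P_G\bigl((p-1)f+pP_kf\bigr).
\]
Thus $T1=2p-1$ and $TX=X$. By Lemma~\ref{lem:mono}, $T\cC\subset\cC$, and for each nonconstant $f\in\cC$ there is $\epsilon>0$ with $d(Tf)\ge\epsilon\chi\,dt$.

\begin{lemma}\label{lem:BV}
If $f$ is continuous and of bounded variation on $\R$, and $Tf=f$, then $f$ is a multiple of $X$.
\end{lemma}

\begin{proof}
For bounded $h$, put $\ell(h)=-\int g'vh=\int Ygv\,h$. By the symmetry of $G$ and $B$,
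\[
\ell(Th)=-\int(G*g')\,B(vh)=-\int(Bv')\,vh=\ell(h).
\]
Since $Y$ is odd and strictly increasing, $\ell(1)=0$ and
\begin{equation}\label{eq:ell}
\ell(h)=\int Ygv\,\bigl(h-h(0)\bigr)>0\qquad\text{for every nonconstant }h\in\cC .
\end{equation}
In particular $\ell(X)>0$. After subtracting a multiple of $X$, we may assume $\ell(f)=0$.

Suppose $f$ is not constant. Write $f=f_1-f_2$, where $f_1,f_2\in\cC$ and $df_1,df_2$ are the positive and negative parts of $df$. As $\ell(f_1)=\ell(f_2)$, \eqref{eq:ell} shows that neither $f_i$ is constant. So there is $\epsilon>0$ such that both measures $d(Tf_i)-\epsilon\chi\,dt$ are nonnegative. Their difference is $d(Tf)=df$. By the minimality of the Jordan decomposition,
\[
d(Tf_1)-\epsilon\chi\,dt\ge df_1 .
\]
Hence $Tf_1-f_1$ is a nonconstant element of $\cC$. But $\ell(Tf_1-f_1)=0$, contradicting \eqref{eq:ell}. Thus $f$ is constant, and $f=Tf=(2p-1)f$ gives $f=0$.
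\end{proof}

\begin{proposition}\label{prop:rad}
On the orthogonal complement $v^\perp$ of $v$ in $\cH$, we have $\cT\le1$. Moreover, $\ker(1-\cT)=\spn\{v'\}$.
\end{proposition}

\begin{proof}
Let $f\in C_c^1(\R)$ and let $\phi=vf_0$ be the orthogonal projection of $vf$ onto $v^\perp$, so that $f_0-f$ is constant. These vectors $\phi$ are dense in $v^\perp$. By \eqref{eq:dX}, there is $C$ such that $CX\pm f_0\in\cC$. Put $f_n=T^nf_0$. Since $TX=X$ and $T\cC\subset\cC$, we have $CX\pm f_n\in\cC$ for all $n$. That is,
\begin{equation}\label{eq:dom}
|f_n(t)-f_n(r)|\le C|X(t)-X(r)|\qquad(t,r\in\R).
\end{equation}
Also $\int gvf_n=\langle\cT^n\phi,v\rangle_{\cH}=0$, so $f_n$ has a zero. Hence $|f_n|\le2C\nu$. The sequence $\cT^n\phi=vf_n$ is therefore bounded in $L^2$, and then in $\cH$.

By the spectral theorem, the spectral measure of $\phi$ is carried by $[0,1]$. Density gives $\cT\le1$ on $v^\perp$. Furthermore, $\cT^n\phi\to\Pi\phi$ in $\cH$, where $\Pi$ is the orthogonal projection onto $\ker(1-\cT)$. By the Arzel\`a--Ascoli theorem, $\Pi\phi=vf_\infty$ for a function $f_\infty$ satisfying \eqref{eq:dom}. Then $Tf_\infty=f_\infty$, and Lemma~\ref{lem:BV} gives $\Pi\phi\in\spn\{v'\}$. Since $\ker(1-\cT)\subset v^\perp$, the second assertion follows by density.
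\end{proof}

Nonradial directions are treated by reflection.

\begin{lemma}\label{lem:odd}
If $w\in\Hs$ is odd with respect to a hyperplane through the origin, then
\[
\mathfrak q[w]\ge\frac1{a+\nu}\int\bigl(2s\mu+\beta R(\log|x|)\bigr)\frac{w^2}{|x|^{2s}} .
\]
In particular, $\mathfrak q[w]>0$ unless $w=0$.
\end{lemma}

\begin{proof}
We may assume that $w$ is odd in $x_1$. Primes on radial functions denote derivatives in $r=|x|$, and $v,g,X,Y,R$ are evaluated at $\log r$. From $U=r^{-a}v$ and $\Phi=r^{-c}(\mu v+g)$ we get
\[
U'=-\frac{a+X}r\,U<0,\qquad
\frac{\Phi'}{U'}=r^{-2s}\,\frac{\mu(c+X)+R(c+Y)}{a+X}.
\]
Recall that $|X|,|Y|<c$. Also $a+X\ge(a-\nu)+(\nu-|X|)$, where $a-\nu>0$ if $\mu>0$, and $\nu-|X|\asymp R$. Hence
\begin{equation}\label{eq:ratio}
0<\Phi'/U'\le Cr^{-2s}.
\end{equation}

Let $(J,\rho,Z)$ be either $(I,\Phi,U)$ or $(K,\omega U^p,V)$. In both cases $Z=J*\rho$, the functions $\rho$ and $Z$ are $C^1$ away from the origin, and $\rho'<0$. Let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. The kernel $J^-(x,y)=J(x-y)-J(x-\bar y)$ is symmetric and positive for $x_1,y_1>0$. For $x_1>0$ and small $\delta>0$,
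\[
Z(x-\delta e_1)-Z(x+\delta e_1)=\int_{y_1>0}J^-(x,y)\bigl[\rho(y-\delta e_1)-\rho(y+\delta e_1)\bigr]\,dy,
\]
and the integrand is nonnegative. Dividing by $2\delta$ and using Fatou's lemma, we find
\[
\int_{y_1>0}J^-(x,y)\,(-\partial_1\rho)(y)\,dy\le-\partial_1Z(x).
\]
Let $F$ be odd in $x_1$, with $\int|F|\,(J*|F|)<\infty$. Then \eqref{eq:Schur} on the half-space, with $h=-\partial_1\rho$, gives
\begin{equation}\label{eq:oddSchur}
\int F\,(J*F)=2\iint_{x_1,y_1>0}J^-(x,y)F(x)F(y)\,dx\,dy\le\int_{\R^N}\frac{Z'}{\rho'}F^2 .
\end{equation}

Take first $J=I$ and $F=w\Phi'/U'$. By \eqref{eq:ratio} and Hardy's inequality, $|F|$ is a bounded functional on $\Hs$. The right side of \eqref{eq:oddSchur} equals $\int Fw$, so \eqref{eq:dual} gives
\begin{equation}\label{eq:odd1}
\|w\|^2\ge\int\frac{\Phi'}{U'}\,w^2 .
\end{equation}
Next take $J=K$ and $F=\omega U^{p-1}w$. Since $V'\le0$ and $(\omega U^p)'\le p\omega U^{p-1}U'<0$,
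\begin{equation}\label{eq:odd2}
p\,\cD(U^{p-1}w,U^{p-1}w)\le\int\omega U^{p-1}\frac{V'}{U'}\,w^2 .
\end{equation}
Finally, differentiating the definition of $\Phi$ gives
\[
\frac{\Phi'}{U'}=\frac\mu{r^{2s}}+(p-1)\omega VU^{p-2}+\omega U^{p-1}\frac{V'}{U'}+\frac{2s\mu+\beta R}{(a+X)\,r^{2s}} .
\]
Inserting \eqref{eq:odd1} and \eqref{eq:odd2} in \eqref{eq:q} and using $X<\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the proof of Theorem~\ref{thm:shape} we constructed a positive solution $U$ that is an extremal. Every positive solution is radial by Proposition~\ref{prop:sym}, and its profile is a translate of $v$ by Proposition~\ref{prop:unique}. Translations of $v$ correspond to dilations of $U$.

Let $u$ be any extremal. Then so is $|u|$, and after multiplication by a positive constant both solve \eqref{eq:main}. By Lemma~\ref{lem:Picone} and uniqueness, $|u|=U$ after a dilation. Then $u=I*(\Phi\operatorname{sgn}u)$ and $|u|=I*\Phi$. Since $I$ and $\Phi$ are positive, $\operatorname{sgn}u$ is constant. This describes the extremals.

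Let $E$ be the sum of the eigenspaces of $\cL$ with nonpositive eigenvalues. If $\phi\in E$ and $\sigma\in O(N)$ is a reflection, then $w=\phi-\phi\circ\sigma$ belongs to $E$, so $\mathfrak q[w]\le0$. Lemma~\ref{lem:odd} gives $w=0$. Hence $E$ consists of radial functions. By Proposition~\ref{prop:rad}, it is spanned by $U$, with eigenvalue $2-2p<0$, and by $|x|^{-a}v'(\log|x|)=\Lambda U$, with eigenvalue zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $1-\cL$ is compact, $\cL$ is bounded below by a constant $\epsilon_1>0$ on the orthogonal complement of $E=\spn\{U,\Lambda U\}$. This is the first assertion.

We next check that, as $\phi\to0$ in $\Hs$,
\begin{equation}\label{eq:Taylor}
D(U+\phi)=D(U)+2p\langle U,\phi\rangle_\mu+pM[\phi]+o(\|\phi\|^2).
\end{equation}
For $p\ge2$ this is Taylor's formula, because $u\mapsto|u|^p$ is $C^2$ from $L^{pq}(d\varsigma)$ to $L^q(d\varsigma)$. For $p<2$, the function $F=|U+\phi|^p-U^p-pU^{p-1}\phi$ satisfies
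\[
|F|\le C|\phi|^p,\qquad
\Bigl|F-\frac{p(p-1)}2U^{p-2}\phi^2\Bigr|\le CU^{p-2}\phi^2\min\Bigl\{1,\frac{|\phi|}U\Bigr\}.
\]
By the first bound, $\cD(U^{p-1}\phi,F)$ and $\cD(F,F)$ are $o(\|\phi\|^2)$. By the second, $\cD(U^p,F)$ differs from $\frac{p(p-1)}2\cD(U^p,U^{p-2}\phi^2)$ by at most
\[
C\,\Bigl\||x|^{-2s}R(\log|x|)\min\Bigl\{1,\frac{|\phi|}U\Bigr\}\Bigr\|_{\frac N{2s}}\,\|\phi\|_{2^*}^2 .
\]
Since $R\asymp\chi$, we have $|x|^{-2s}R(\log|x|)\in L^{N/(2s)}$. By dominated convergence, the last expression is $o(\|\phi\|^2)$. Expanding the bilinear form $\cD$ proves \eqref{eq:Taylor}.

Write $\mathcal E(u)=Q(u)-S\,D(u)^{1/p}$. Since $Q(U)=D(U)=S\,D(U)^{1/p}$, \eqref{eq:Taylor} gives
\begin{equation}\label{eq:local}
\mathcal E(U+\phi)=\mathfrak q[\phi]+o(\|\phi\|^2)\ge(\epsilon_1-o(1))\,Q(\phi)\qquad(\phi\in E^\perp).
\end{equation}
Suppose the global estimate fails. Then there are $u_n$ with $Q(u_n)=1$, $d(u_n)>0$, and $\mathcal E(u_n)/d(u_n)^2\to0$. As $d(u_n)\le1$, we have $\mathcal E(u_n)\to0$, and Proposition~\ref{prop:exist} gives $d(u_n)\to0$. The curve $\lambda\mapsto\lambda^aU(\lambda\,\cdot)$ is $C^1$ in $\Hs$ because $v'\in\cH$, and it tends weakly to zero as $\lambda\to0$ or $\lambda\to\infty$. So for large $n$ the distance $d(u_n)$ is attained at a nonzero multiple of a point of this curve. Dilations and multiplication by nonzero constants do not change $\mathcal E/d^2$. We may therefore assume $u_n=U+\phi_n$, with $\phi_n\in E^\perp$ and $Q(\phi_n)=d(u_n)^2\to0$. This contradicts \eqref{eq:local}.
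\end{proof}

\end{document}
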